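\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Tilt}{\operatorname{Tilt}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
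\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}

\title[Higher Verlinde categories and elementary abelian groups]{A short proof of the Coulembier--Flake construction of higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier and Flake showed that the higher Verlinde category $\Ver_{p^n}$ can be constructed from any faithful two-dimensional representation of the elementary abelian group $C_p^n$. We give a short and elementary proof of this theorem. It concerns a functor that compares their construction with the one via $SL_2$, and we show, by induction on the number of tensor factors, that this functor is full because it is faithful. The proof uses no good filtrations and computes no dimensions of morphism spaces.
\end{abstract}

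\maketitle

\section{Introduction}

By a theorem of Deligne \cite{Del02}, a symmetric tensor category of moderate growth over an algebraically closed field of characteristic zero admits a tensor functor to supervector spaces. Over an algebraically closed field $\bk$ of characteristic $p>0$, which is our setting from now on, larger targets are needed. The expected ones are the higher Verlinde categories
$$\Ver_p\;\subset\;\Ver_{p^2}\;\subset\;\Ver_{p^3}\;\subset\;\cdots$$
of \cite{BE, BEO, AbEnv} and their union, see \cite[Conjecture~1.4]{BEO}. By definition, $\Ver_{p^n}$ is the monoidal abelian envelope of $(\Tilt SL_2)/I_n$, the category of tilting modules modulo the tensor ideal generated by the $n$-th Steinberg module.

The first category in the chain is also the semisimplification of $\Rep C_p$. This second description gives rise to Ostrik's Frobenius functor \cite{Os}, which is used in \cite{CEO} to characterise the categories that fibre over $\Ver_p$. In \cite{CF}, Coulembier and Flake found a corresponding description of every $\Ver_{p^n}$ and based their higher Frobenius functors on it. These functors have since led to proofs of \cite[Conjecture~1.4]{BEO} for finite tensor categories, see \cite{CF2, OAI}, and Sherman \cite{Sh} has extended the construction to finite subgroup schemes of $\mG_a$.

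\subsection{The construction}
Let $V$ be a faithful two-dimensional representation of $E=C_p^n$, and let $x\in V$ be a non-zero fixed vector. Write $\cD\subset\Rep E$ for the category of direct summands of direct sums of tensor powers of $V$, and $\cK$ for the tensor ideal in $\cD$ generated by $x:\unit\to V$. The action on $V$ embeds $E$ into $SL_2$. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem~5.3.5 and Remark~5.3.9(1)]{CF}. We do not revisit the theory of $\mathbf{O}$-functors from that paper.

\begin{atheorem}[Coulembier--Flake]\label{ThmA}
Restriction from $SL_2$ to $E$ induces a faithful functor from $(\Tilt SL_2)/I_n$ to the stable category of $E$, and an equivalence
$$(\Tilt SL_2)/I_n\;\xrightarrow{\sim}\;\cD/\cK,$$
both linear and symmetric monoidal. Consequently, $\cD/\cK$ has monoidal abelian envelope $\Ver_{p^n}$.
\end{atheorem}

The only direct proof we know of is the original one, which is a dimension count. It first determines the $E$-morphisms from $\unit$ and from $V$ to the costandard modules \cite[Lemma~5.3.6]{CF}. Good filtrations then give upper bounds for the morphisms to the tilting modules $T_i$, and an analysis over the Borel subgroup gives matching lower bounds \cite[Proposition~5.3.8]{CF}. The resulting dimensions in $\cD/\cK$ are compared with those in $(\Tilt SL_2)/I_n$, using the vanishing of $I_n(\unit,T_i)$ for $i<p^n-1$ from \cite{BEO, Selecta}. Finally, injectivity is checked separately.

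\subsection{Fullness from faithfulness}
Our observation is that injectivity is all one has to check. It follows in a few lines from the fact that a highest weight vector cannot have weight $-1$. An induction on $m$ then turns it into the following description of invariants, see Proposition~\ref{PropFull}.

\begin{atheorem}\label{ThmB}
The space $(V^{\otimes m})^E$ is spanned by the transfers $\sum_{g\in E}gc$, for $c\in V^{\otimes m}$, and the vectors $\varphi(x^{\otimes j})$, for $j\ge 0$ and $\varphi\in\Hom_{SL_2}(V^{\otimes j},V^{\otimes m})$.
\end{atheorem}

Modulo $\cK$, only the vectors with $j=0$ remain. These are the $SL_2$-invariants, so the functor in Theorem~\ref{ThmA} is full. This replaces the entire dimension count. About tilting modules we use only their labelling by highest weights and the fact that the Steinberg module is a symmetric power. In particular, the classification of tensor ideals in \cite{Selecta} is not needed, and the vanishing of $I_n(\unit,T_i)$ becomes a by-product.

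\subsection{Relation to earlier work}
We keep three ingredients from \cite[\S 5.3]{CF}: the reduction to morphisms out of $\unit$, the freeness of the Steinberg module over $E$, and the idea of comparing $E$ with the unipotent subgroup of $SL_2$ by counting the roots of a polynomial. All three are proved below. For $n=1$, Theorem~\ref{ThmB} is essentially the multilinear part of the first main theorem for vector invariants of $C_p$, conjectured by Richman \cite{Ri} and proved by Campbell and Hughes \cite{CH}. Campbell, Shank and Wehlau \cite{CSW} reproved that theorem by decomposing $V^{\otimes m}$ one factor at a time, and Wehlau \cite{We} expressed the invariants of $C_p$ in tensor products through transfers and classical covariants of $SL_2$. The latter two papers use the list of indecomposable $C_p$-modules. Our induction also adds one factor at a time, but does not decompose any $E$-module.

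\subsection*{Structure of the paper}
Section~\ref{SecPrel} fixes notation and states the standard facts that we use. Section~\ref{SecProof} contains the proofs of Theorems~\ref{ThmA} and~\ref{ThmB}.

\section{Preliminaries}\label{SecPrel}

We fix $n\in\mZ_{>0}$ and write $q=p^n$, $E=C_p^n$ and $G=SL_2$. Representations are finite-dimensional over $\bk$, and those of $G$ are rational. We identify a morphism $\unit\to M$ with the invariant vector in $M$ that is the image of $1$.

\subsection{Tensor ideals and abelian envelopes}

\subsubsection{}\label{Rigid}
As in \cite{CF}, LSM stands for `$\bk$-linear symmetric monoidal'. Let $J$ be a tensor ideal in a rigid LSM category. The adjunction $\Hom(X,Y)\simeq\Hom(\unit,Y\otimes X^\vee)$ and its inverse are given by tensoring and composing, so they identify $J(X,Y)$ with $J(\unit,Y\otimes X^\vee)$. Inclusions of tensor ideals can therefore be tested on morphisms out of $\unit$. By the same adjunction, so can fullness and faithfulness of an LSM functor on a rigid category.

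\subsubsection{}\label{Envelope}
A {\bf monoidal abelian envelope} of an LSM category $\cA$ is a faithful LSM functor $\cA\to\cV$ to a symmetric tensor category with the following property. For each symmetric tensor category $\cC$, precomposition is an equivalence from exact LSM functors $\cV\to\cC$ to faithful LSM functors $\cA\to\cC$. This notion depends on $\cA$ only up to LSM equivalence.

\subsection{The group \texorpdfstring{$SL_2$}{SL2}}

\subsubsection{}\label{Weights}
Let $V$ be the natural representation of $G$, with standard basis $x,y$, and set
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Thus $u(t)x=x$ and $u(t)y=y+tx$, the weights of $x$ and $y$ are $1$ and $-1$, and the vector
$$\omega\;=\;y\otimes x-x\otimes y$$
is $G$-invariant. On any $G$-module we have $u(t)=\sum_{r\ge0}t^re_r$, where $e_0=1$ and $e_r$ raises weights by $2r$. Hence $u(t)$ has degree at most $d$ in $t$ if all weights lie in $[-d,d]$. Moreover, if a vector is fixed by $U=\{u(t)\mid t\in\bk\}$, that is, killed by all $e_r$ with $r>0$, then so are its weight components.

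The next fact is standard, and we include its proof.

\begin{lemma}\label{LemDom}
In a $G$-module, a $U$-fixed vector $z$ of weight $j<0$ is zero.
\end{lemma}
\begin{proof}
For all $t\in\bk^\times$ we have
$$\begin{pmatrix}1&0\\t&1\end{pmatrix}z\;=\;u(t^{-1})\,s\,h(t)\,u(t^{-1})\,z\;=\;t^j\,u(t^{-1})\,s\,z.$$
The left-hand side is a polynomial in $t$ with constant term $z$, while only negative powers of $t$ occur on the right.
\end{proof}

\subsubsection{}\label{Tilting}
The category $\Tilt G$ consists of the direct summands of direct sums of tensor powers of $V$. We use two textbook facts, see \cite[II.2.16, II.3.18--19 and II.E]{Jantzen}.
\begin{enumerate}
\item Up to isomorphism, there is exactly one indecomposable tilting module $T_i$ of highest weight $i$, for each $i\ge 0$. Its weights lie in $[-i,i]$.
\item The Steinberg module $St_n=T_{q-1}$ is isomorphic to $\Sym^{q-1}V$.
\end{enumerate}
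The tensor ideal $I_n$ generated by $St_n$ consists of the morphisms that factor through $St_n\otimes T$ for some tilting module $T$. It contains the identity of $T_i$ for $i\ge q-1$, since by (1) this module is a summand of $St_n\otimes V^{\otimes (i-q+1)}$. The category $\Ver_{p^n}$ is defined as the monoidal abelian envelope of $(\Tilt G)/I_n$, which exists by \cite{BEO, AbEnv}.

\subsection{The group \texorpdfstring{$C_p^n$}{Cpn}}

\subsubsection{}
A $p$-group acts by unitriangular matrices in a suitable basis of any representation over $\bk$. Every faithful two-dimensional representation of $E$ is therefore the restriction of $V$ along an embedding $E\hookrightarrow U$. We fix such an embedding and view $E$ as an additive subgroup of $\bk$, with $\lambda\in E$ acting as $u(\lambda)$. Restriction is an LSM functor
$$R:\;\Tilt G\;\to\;\cD,$$
where $\cD\subset\Rep E$ is the full subcategory of direct summands of restricted tilting modules. Both categories are rigid, as $V$ is self-dual. We mostly omit $R$ from the notation.

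We write $\Stab E$ for the quotient of $\Rep E$ by the tensor ideal of morphisms that factor through a projective module, and $N\in\bk E$ for the sum of all group elements. Projective $E$-modules are free, because $\bk E$ is local.

\subsubsection{}
Let $\cK$ be the tensor ideal in $\cD$ generated by $x:\unit\to V$. Then
\begin{equation}\label{EqK}
\cK(X,Y)\;=\;\{f\circ(x\otimes X)\mid f\in\Hom_E(V\otimes X,Y)\},
\end{equation}
since the right-hand side is closed under sums, under composition on either side and under tensor products. In particular, $\cK(\unit,M)$ consists of the vectors $f(x)$ for $f\in\Hom_E(V,M)$.

For $M\in\cD$, consider the short exact sequence of $E$-modules
\begin{equation}\label{EqSES}
0\to M\xrightarrow{x\otimes M}V\otimes M\xrightarrow{\;\pi\;}M\to0,\qquad \pi(x\otimes a+y\otimes b)=b.
\end{equation}
A linear map $f:V\to M$ is $E$-linear if and only if $y\otimes f(x)-x\otimes f(y)$ is $E$-invariant. Indeed, both conditions say that $u(\lambda)f(x)=f(x)$ and $u(\lambda)f(y)=f(y)+\lambda f(x)$ for all $\lambda\in E$. Hence
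\begin{equation}\label{EqKpi}
\cK(\unit,M)\;=\;\pi\big((V\otimes M)^E\big).
\end{equation}

\section{Restriction of tilting modules}\label{SecProof}

\subsection{The comparison theorem}
By \ref{Envelope} and the definition of $\Ver_{p^n}$, Theorem~\ref{ThmA} amounts to the following statement.

\begin{theorem}\label{ThmMain}
The functor $R$ descends to LSM functors $R_1$ and $R_2$ in the commutative squares
$$\xymatrix{
\Tilt G\ar[r]^-{R}\ar[d]&\Rep E\ar[d]&&\Tilt G\ar[r]^-{R}\ar[d]&\cD\ar[d]\\
(\Tilt G)/I_n\ar[r]^-{R_1}&\Stab E&&(\Tilt G)/I_n\ar[r]^-{R_2}&\cD/\cK.
}$$
Moreover, $R_1$ is faithful and $R_2$ is an equivalence.
\end{theorem}

We treat faithfulness first, deduce fullness from it, and assemble the proof in Section~\ref{SecConcl}.

\subsection{Faithfulness}

The evaluation map in the next proof is well known; it is used for instance in \cite[\S 3.1]{OAI}.

\begin{lemma}\label{LemSt}
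The $E$-module $St_n$ is free of rank one. Every morphism in $I_n$ factors through a projective $E$-module, and every morphism in $\cD$ with such a factorisation lies in $\cK$. For $T\in\Tilt G$, we have
$$I_n(\unit,T)\;\subset\;NT\;\subset\;\cK(\unit,T).$$
\end{lemma}
\begin{proof}
Send a form $f(x,y)\in\Sym^{q-1}V$ to the function $\mu\mapsto f(1,\mu)$ on $E$. This is a bijection by Lagrange interpolation, and it turns $u(\lambda)$ into translation by $\lambda$. So $St_n\simeq\bk E$, and all modules $St_n\otimes T$ are free.

Now take $M\in\cD$. A free module $P$ satisfies $P^E=NP$, so a morphism $\unit\to M$ that factors through $P$ lies in $NM$. Finally, $Nc=\pi(N(y\otimes c))$ for $c\in M$, so $NM\subset\cK(\unit,M)$ by \eqref{EqKpi}. The claim for arbitrary morphisms in $\cD$ follows by \ref{Rigid}.
\end{proof}

\begin{proposition}\label{PropFaith}
For every $T\in\Tilt G$, we have $T^G\cap\cK(\unit,T)=I_n(\unit,T)$.
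\end{proposition}
\begin{proof}
The inclusion $\supset$ is in Lemma~\ref{LemSt}. For the other one we may assume that $T=T_i$, and that $i<q-1$, as otherwise $I_n(\unit,T)=T^G$.

Take $b\in T^G\cap\cK(\unit,T)$. By \eqref{EqKpi}, there is an $E$-invariant vector $z=x\otimes a+y\otimes b$ in $V\otimes T$. By \ref{Weights}, the polynomial $u(t)z-z$ has degree at most $i+1<q$. It vanishes at the $q$ elements of $E$, so $z$ is fixed by $U$. The component of $z$ of weight $-1$ is then also fixed by $U$, hence zero by Lemma~\ref{LemDom}. Since $b$ has weight $0$, this component is of the form $x\otimes a'+y\otimes b$. Thus $b=0$.
\end{proof}

\subsection{Fullness}

\subsubsection{}
For $T\in\Tilt G$, we define subspaces of $T^E$ by
$$A_+(T)\;=\;NT+\sum_{j\ge1}\{\varphi(x^{\otimes j})\mid\varphi\in\Hom_G(V^{\otimes j},T)\},\qquad A(T)\;=\;T^G+A_+(T).$$
Here $T^G$ plays the role of the term $j=0$. We have
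\begin{equation}\label{EqUp}
x\otimes A(T)\;\subset\;A(V\otimes T),
\end{equation}
because $x\otimes Nc=N(x\otimes c)$ and $x\otimes\varphi(x^{\otimes j})=(V\otimes\varphi)(x^{\otimes (j+1)})$. We also have
\begin{equation}\label{EqLift}
A_+(T)\;\subset\;\pi\big(A(V\otimes T)\big)\;\subset\;\cK(\unit,T).
\end{equation}
The second inclusion holds by \eqref{EqKpi}. For the first, we write
$$Nc=\pi\big(N(y\otimes c)\big)\qquad\mbox{and}\qquad\varphi(x^{\otimes j})=\pi\big((V\otimes\varphi)(\omega\otimes x^{\otimes (j-1)})\big)\quad\mbox{for $j\ge1$},$$
and note that $(V\otimes\varphi)(\omega\otimes-)$ is a $G$-morphism $V^{\otimes (j-1)}\to V\otimes T$.

The next proposition contains Theorem~\ref{ThmB}.

\begin{proposition}\label{PropFull}
For every $T\in\Tilt G$, we have $T^E=A(T)$.
\end{proposition}
\begin{proof}
The claim holds for $T=\unit$. It passes to direct sums and summands, since a $G$-morphism $T\to T'$ sends $A(T)$ into $A(T')$. So we assume it for $T$ and prove it for $V\otimes T$.

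Take $z\in(V\otimes T)^E$ and write $\pi(z)=b_0+b_+$, with $b_0\in T^G$ and $b_+\in A_+(T)$. Both $\pi(z)$ and $b_+$ lie in $\cK(\unit,T)$, by \eqref{EqKpi} and \eqref{EqLift}. Hence Proposition~\ref{PropFaith} and Lemma~\ref{LemSt} give
$$b_0\;\in\;T^G\cap\cK(\unit,T)\;=\;I_n(\unit,T)\;\subset\;NT.$$
This shows that $\pi(z)\in A_+(T)$. By \eqref{EqLift}, there is $z'\in A(V\otimes T)$ with $\pi(z')=\pi(z)$. By \eqref{EqSES}, the difference $z-z'$ lies in $x\otimes T^E=x\otimes A(T)$, so $z\in A(V\otimes T)$ by \eqref{EqUp}.
\end{proof}

\subsection{Conclusion}\label{SecConcl}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
The functors $R_1$ and $R_2$ exist by Lemma~\ref{LemSt}. For $T\in\Tilt G$, the map
$$T^G/I_n(\unit,T)\;\to\;T^E/\cK(\unit,T)$$
is injective by Proposition~\ref{PropFaith}, and surjective by Proposition~\ref{PropFull} and \eqref{EqLift}. By \ref{Rigid}, the functor $R_2$ is thus fully faithful. By Lemma~\ref{LemSt}, a morphism killed by $R_1$ is also killed by $R_2$, so $R_1$ is faithful.

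Finally, every $X\in\cD$ is the image of an idempotent $\varepsilon\in\End_E(T)$, for some $T\in\Tilt G$. Since $\End_G(T)\to\End_{\cD/\cK}(T)$ is a surjection of finite-dimensional algebras, the class of $\varepsilon$ lifts to an idempotent $\varepsilon'\in\End_G(T)$. In $\cD/\cK$, the object $X$ and the tilting module $\varepsilon'T$ split the same idempotent, so they are isomorphic. Hence $R_2$ is essentially surjective.
\end{proof}

In \cite{CF}, the category $\cD$ is also described as the essential image of $R$. The proof above does not depend on this, but we verify that the two descriptions agree. This also recovers the algebraicity of $V$ from \cite[Remark~5.3.9(3)]{CF}.

\begin{corollary}
The $E$-modules $T_0,\dots,T_{q-1}$ are indecomposable, and every object of $\cD$ is a direct sum of copies of them.
\end{corollary}
\begin{proof}
For $i\ge q-1$, the $E$-module $T_i$ is projective, hence a direct sum of copies of the indecomposable module $T_{q-1}\simeq\bk E$. By the Krull--Schmidt theorem, it remains to show that $T_i$ is indecomposable over $E$ for $i<q-1$. The algebra $\End_{\cD/\cK}(T_i)$ is a quotient of the local algebra $\End_G(T_i)$. So, if $T_i$ decomposes over $E$, one of its indecomposable summands $Y$ is zero in $\cD/\cK$.

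By \eqref{EqK}, the sequence \eqref{EqSES} then splits for $M=Y$, so $V^{\otimes (q-1)}\otimes Y$ is a direct sum of copies of $Y$. It has the non-zero free summand $St_n\otimes Y$, which forces $Y\simeq\bk E$. This is impossible, because the $E$-submodule generated by any $c\in T_i$ lies in the span of $e_0c,\dots,e_ic$ and so has dimension less than $q$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof of Proposition~\ref{PropFaith} shows that $I_n(\unit,T_i)=0$ for $i<q-1$. This is the input that \cite{CF} takes from \cite[Proposition~3.5]{BEO} or \cite{Selecta}.
\item The proof of Theorem~\ref{ThmMain} applies to any subgroup scheme $E<\mG_a$ of order $q$, which is the setting of \cite{Sh}. One takes for $N$ a non-zero integral of the group algebra. Interpolation and the count of roots are both replaced by the fact that the polynomials of degree less than $q$ map isomorphically onto the coordinate ring of $E$.
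\end{enumerate}
\end{remark}

\begin{thebibliography}{CSW}

\bibitem[BE]{BE} D.~Benson, P.~Etingof: Symmetric tensor categories in characteristic 2. Adv. Math. 351 (2019), 967--999.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik: New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023), 105--200.

\bibitem[CH]{CH} H.E.A.~Campbell, I.P.~Hughes: Vector invariants of $U_2(\mathbb{F}_p)$: a proof of a conjecture of Richman. Adv. Math. 126 (1997), 1--20.

\bibitem[CSW]{CSW} H.E.A.~Campbell, R.J.~Shank, D.L.~Wehlau: Vector invariants for the two-dimensional modular representation of a cyclic group of prime order. Adv. Math. 225 (2010), 1069--1094.

\bibitem[Co1]{Selecta} K.~Coulembier: Tensor ideals, Deligne categories and invariant theory. Selecta Math. (N.S.) 24 (2018), 4659--4710.

\bibitem[Co2]{AbEnv} K.~Coulembier: Monoidal abelian envelopes. Compos. Math. 157 (2021), 1584--1609.

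\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik: On Frobenius exact symmetric tensor categories. With an appendix by A.~Kleshchev. Ann. of Math. (2) 197 (2023), 1235--1279.

\bibitem[CF1]{CF} K.~Coulembier, J.~Flake: Towards higher Frobenius functors for symmetric tensor categories. Selecta Math. (N.S.) (2026). arXiv:2405.19506.

\bibitem[CF2]{CF2} K.~Coulembier, J.~Flake: The Benson--Etingof--Ostrik conjecture for finite tensor categories. arXiv:2610.04096.

\bibitem[De]{Del02} P.~Deligne: Cat\'egories tensorielles. Mosc. Math. J. 2 (2002), 227--248.

\bibitem[Ja]{Jantzen} J.C.~Jantzen: Representations of algebraic groups. Second edition. Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem[OAI]{OAI} OpenAI: Fiber functors for finite symmetric tensor categories in positive characteristic. Preprint (2026), \url{https://github.com/openai/math}.

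\bibitem[Os]{Os} V.~Ostrik: On symmetric fusion categories in positive characteristic. Selecta Math. (N.S.) 26 (2020), Paper No.~36.

\bibitem[Ri]{Ri} D.R.~Richman: On vector invariants over finite fields. Adv. Math. 81 (1990), 30--65.

\bibitem[Sh]{Sh} A.~Sherman: Semi-exact functors and the conjecture of Coulembier and Flake. arXiv:2611.24471.

\bibitem[We]{We} D.L.~Wehlau: Invariants for the modular cyclic group of prime order via classical invariant theory. J. Eur. Math. Soc. 15 (2013), 775--803.

\end{thebibliography}

\end{document}
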